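# A short proof of existence and uniqueness for the generalized Monge–Ampère equation in boundary classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murakami proved that the generalized Monge–Ampère equation has a unique weak solution in classes on the boundary of the solvable region. We give a short proof of the full theorem. One truncation shows that every subsolution is a solution, which gives existence. If $u$ and $v$ are solutions, then $\log(e^u+e^v)$ is a subsolution, strict wherever $du\ne dv$, which gives uniqueness. Apart from the smooth existence theorem, from which the original proof also starts, we use only basic properties of non-pluripolar products.

## 1. Introduction

Let $X$ be a connected compact Kähler manifold of dimension $n$, and write $dd^c=\sqrt{-1}\,\partial\bar\partial$. Let $\chi$ and $\omega$ be smooth closed real $(1,1)$-forms. Assume that $\omega\ge0$ and that the complement of $\Omega=\{\omega>0\}$ is pluripolar. Fix real constants $c_1,\dots,c_{n-1}$ and a continuous function $c_0$. For $1\le p\le n$ put
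$$
F_p(A)=\frac{n!}{p!}A^p-\sum_{k=n-p}^{n-1}c_k\frac{k!}{(k-n+p)!}\,A^{k-n+p}\wedge\omega^{n-k}.
$$
Thus $F_n(A)=A^n-\sum_{k=0}^{n-1}c_kA^k\wedge\omega^{n-k}$, and $c_0$ occurs only in $F_n$. For a closed positive $(1,1)$-current $T$, we define $F_p(T)$ using the non-pluripolar powers $\langle T^k\rangle$. Throughout we assume
$$
\int_XF_n(\chi)=0. \tag{1}
$$

**Theorem 1** (Murakami [M, Theorem 1.7]). *Let $c_1,\dots,c_{n-1}\ge0$. There is a constant $\varepsilon=\varepsilon(n,c_1,\dots,c_{n-1})$, zero if these coefficients all vanish and positive otherwise, with the following property. Suppose that $c_0>-\varepsilon$. Suppose also that there are Kähler classes $[\chi_i]\to[\chi]$, Kähler forms $\omega_i\searrow\omega$ and constants $c_{k,i}\searrow c_k$ such that*
$$
\int_V\Big(\frac{n!}{p!}\chi_i^p-\sum_{k=\max(1,n-p)}^{n-1}c_{k,i}\frac{k!}{(k-n+p)!}\,\chi_i^{k-n+p}\wedge\omega_i^{n-k}\Big)>0 \tag{2}
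$$
*for every subvariety $V$ of dimension $p$, $1\le p\le n$. Then there is a unique $\chi$-psh function $\psi$ with $\sup\psi=0$ such that*
$$
F_n(\chi+dd^c\psi)=0,\qquad F_p(\chi+dd^c\psi)\ge0\quad(1\le p<n). \tag{3}
$$

Positivity in (3) may be read as weak or strong: we construct strongly positive currents and use only weak positivity for uniqueness. The value of $\varepsilon$ is not specified in [M]. In §6.1 we show that the theorem holds with an explicit value at least as large as any allowed there.

### Previous proofs

Murakami's existence proof uses viscosity subsolutions, sup-convolutions, and a monotonicity theorem for masses of mixed products with $F_{n-1}$. For uniqueness he proves a smooth approximation lemma by gluing, a comparison principle, and the equivalence of viscosity and pluripotential subsolutions. He then adapts Dinew's uniqueness argument, which requires solving auxiliary equations with discontinuous data.

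Two later papers treat overlapping cases, with $\omega$ Kähler.

- Liu [Liu] treats the $J$-equation, including the harder unstable case. He shows that subsolutions are solutions using Bergman regularization, smooth equations on modifications, and local Dirichlet problems. Uniqueness then comes from strict convexity and a regularized maximum.
- Fu, Li, Zhang and Zhang [FLZZ] treat general Hessian type equations in classes of positive polynomial mass. They use a barrier with analytic singularities and a relative $L^\infty$ estimate to obtain a unique solution with minimal singularities.

Both papers also prove regularity results, which we do not address.

### What is new

The contribution is the proof, in particular the following three steps.

1. A subsolution is shown to be a solution by truncating it once against a smooth subsolution and applying Stokes' theorem (Proposition 7).
2. The identity $\langle T^p\rangle_{ac}=(T_{ac})^p$ for absolutely continuous parts is proved by a direct rescaling argument (Lemma 6). It turns (3) into a pointwise condition.
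3. Uniqueness is read off from the Hessian of $\log(e^u+e^v)$, without strict convexity.

The weak theory then needs no viscosity solutions, comparison principle, mass monotonicity theorem, Dirichlet problem or uniform estimate.

Several ingredients have precedents. Liu defines subsolutions through $T_{ac}$ and uses regularized maxima for uniqueness. In [Liu, §2] he proves Lemma 4 for the $J$-equation, and derives the trace of Lemma 6 for Kähler currents from the mixed Monge–Ampère inequality. Mollification with frozen coefficients appears in [CS, C, M]. The use of Fatou's lemma for absolutely continuous parts follows [B]. Step 1 is modelled on the usual bound for the non-pluripolar Monge–Ampère mass [GZ].

### Standard facts

We use the following facts from [BT1, BT2] and [BEGZ, §1].

- Bedford–Taylor products of currents with locally bounded psh potentials are continuous along decreasing sequences of potentials. On $X$, their total masses are cohomological.
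- Non-pluripolar products on $X$ have finite mass, extend the Bedford–Taylor products, are multilinear, and do not charge pluripolar sets.
- *Locality.* Let $S\ge0$ be smooth and closed. Replacing a factor $S+dd^cu$ by $S+dd^c\max(u,-j)$ does not change a product on $\{u>-j\}$.

In a chart, a subscript $r$ denotes convolution with a standard radial mollifier of radius $r$. If $R$ has measure coefficients, then $R_r\to R_{ac}$ almost everywhere (a.e., for Lebesgue measure). If $R\ge0$, then $R\ge R_{ac}\ge0$. Psh functions lie in $W^{1,1}_{loc}$.

## 2. Subsolutions

In §§2–4 the $c_k$ may have any sign. For $J\subset\{1,\dots,n\}$ write $\lambda^J=\prod_{j\in J}\lambda_j$ and $\partial_J=\prod_{j\in J}\partial/\partial\lambda_j$. Put
$$
P(\lambda)=\lambda_1\cdots\lambda_n-\sum_{0<|J|<n}a_J\lambda^J,\qquad a_J=c_{|J|}\Big/\binom n{|J|},
$$
$$
C=\{\lambda\in[0,\infty)^n:\ \partial_IP(\lambda)\ge0\text{ for all }I\ne\emptyset\},\qquad K_c=C\cap\{P\ge c\}.
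$$
For a positive $(1,1)$-form $\beta$ on a vector space, let $K(\beta,c)$ be the closed set of real $(1,1)$-forms whose eigenvalue vector with respect to $\beta$ lies in $K_c$. For $x\in\Omega$ let $\mathcal K_x=K(\omega(x),c_0(x))$.

At $x\in\Omega$, diagonalize $\omega=\sum e_j$ and $A=\sum\lambda_je_j$, where $e_j=\sqrt{-1}\,dz_j\wedge d\bar z_j$. Expanding gives
$$
F_p(A)=n!\sum_{|I|=n-p}\partial_I\big(P-c_0(x)\big)(\lambda)\bigwedge_{j\notin I}e_j .
$$
Hence, for either notion of positivity,
$$
\mathcal K_x=\{A\ge0:\ F_p(A)\ge0\text{ for }1\le p\le n\}. \tag{4}
$$

**Definition.** A *subsolution* is a closed positive $(1,1)$-current $T$ on $X$, in any class, such that $T_{ac}(x)\in\mathcal K_x$ for a.e. $x\in\Omega$.

We will prove the following statement, and check its hypotheses in §5.

**Theorem 2.** *Assume (1) and the following.*

- **(H1)** *For every value $c$ of $c_0$, the set $K_c$ is convex, and $\partial_jP>0$ on $K_c$ for all $j$.*
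- **(H2)** *There are smooth subsolutions $S_i$ with $[S_i]\to[\chi]$.*

*Then $[\chi]$ contains exactly one subsolution. It is the only closed positive current in $[\chi]$ that satisfies (3).*

We assume (H1) and (H2) until the end of §4.

**Lemma 3.**

(a) *Let $A\in K(\beta,c)$ and $\delta\ge0$. If $0<\beta'\le\beta$, $A'\ge A+\delta\beta'$ and $c'\le c+\delta^n$, then $A'\in K(\beta',c')$.*

(b) *If $A\in\mathcal K_x$ and $A'\ge A$, then $A'\in\mathcal K_x$. Moreover, $F_n(A')>0$ unless $A'=A$.*

(c) *$\mathcal K_x$ is convex.*

*Proof.* Let $\lambda\in C$ and $h\in[0,\infty)^n$. In Taylor's formula
$$
\partial_IP(\lambda+h)=\partial_IP(\lambda)+\sum_{\emptyset\ne J\subset I^c}\partial_{I\cup J}P(\lambda)\,h^J,
$$
every term of the sum is nonnegative. So $\lambda+h\in C$, and $P(\lambda+h)-P(\lambda)$ is at least $h_1\cdots h_n$ and at least $\sum h_j\partial_jP(\lambda)$.

By the min–max principle, the ordered eigenvalues increase by at least $\delta$ in (a). This proves (a), without using (H1) or (H2). In (b) they do not decrease, and their sum increases if $A'\ne A$. So (b) follows from (H1).

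For (c), let $A,B\in\mathcal K_x$, and diagonalize $tA+(1-t)B$ in an $\omega$-unitary frame. By Schur's theorem, the diagonal of a Hermitian matrix is a convex combination of permutations of its eigenvalue vector. So the diagonals of $A$ and $B$ lie in the symmetric convex set $K_{c_0(x)}$, and so does that of $tA+(1-t)B$. ∎

## 3. Three lemmas on currents

**Lemma 4.**

(a) *A weak limit of subsolutions is a subsolution.*

(b) *A subsolution $T$ with bounded local potentials satisfies $F_p(T)\ge0$ on $X$ for $1\le p\le n$.*

*Proof.* Fix $\delta>0$, a coordinate ball $U\Subset\Omega$, and a constant form $\beta\ge\omega$ on $U$. There is $r_0>0$ such that, for $x,y\in U$ with $|x-y|<r_0$,
$$
\omega(y)\le(1+\delta)\,\omega(x),\qquad c_0(y)\le c_0(x)+\delta^n.
$$
Lemma 3(a) then gives $(1+\delta)\mathcal K_x+\delta\beta\subset\mathcal K_y$. For a subsolution $T$, average over $x$ and use $T\ge T_{ac}$. By Lemma 3(b) and (c),
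$$
(1+\delta)\,T_r(y)+\delta\beta\in\mathcal K_y\qquad\text{for }r<\min\{r_0,\operatorname{dist}(y,\partial U)\}. \tag{5}
$$

(a) Since $r_0$ does not depend on $T$, condition (5) passes to weak limits. Let $r\to0$ and then $\delta\to0$.

(b) By (4) and (5), $F_p((1+\delta)T_r+\delta\beta)\ge0$. The mollified potentials decrease as $r\searrow0$. Letting $r\to0$ and then $\delta\to0$ therefore gives $F_p(T)\ge0$ on $\Omega$. The pluripolar set $X\setminus\Omega$ carries no mass. ∎

**Lemma 5.** *Let $S$ be a smooth closed real $(1,1)$-form, on $X$ or on a ball. Let $u,v$ be $S$-psh, and put $A=(S+dd^cu)_{ac}$ and $B=(S+dd^cv)_{ac}$. For $t>0$ put $a=e^{tu}/(e^{tu}+e^{tv})$. Then*
$$
S+dd^c\,\tfrac1t\log(e^{tu}+e^{tv})\ \ge\ aA+(1-a)B+ta(1-a)\sqrt{-1}\,\partial(u-v)\wedge\bar\partial(u-v). \tag{6}
$$
*Moreover, with $b=1,\frac12,0$ on $\{u>v\}$, $\{u=v\}$, $\{u<v\}$ respectively,*
$$
S+dd^c\max(u,v)\ \ge\ bA+(1-b)B. \tag{7}
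$$
*If $S+dd^cu$ and $S+dd^cv$ are subsolutions, so are the left sides of (6) and (7).*

*Proof.* Adding a local potential of $S$ to $u$ and $v$, we may assume $S=0$. For smooth functions, (6) is an equality, by differentiation. Apply this to $u_r$ and $v_r$. As $r\to0$, the left side converges weakly, while the right side is nonnegative and converges a.e. Fatou's lemma gives (6).

Drop the last term of (6) and let $t\to\infty$. Dominated convergence gives (7). The final assertion follows from Lemma 3(b) and (c). ∎

**Lemma 6.** *Every closed positive $(1,1)$-current $T$ on $X$ satisfies $\langle T^p\rangle_{ac}=(T_{ac})^p$ a.e., for $1\le p\le n$. Consequently $F_p(T)_{ac}=F_p(T_{ac})$.*

*Proof.* Work in a chart, with $T=dd^cu$, and put $T^{(j)}=dd^c\max(u,-j)$. Then
$$
\langle T\rangle=\lim_j\mathbf 1_{\{u>-j\}}T^{(j)}\le\lim_j T^{(j)}=T.
$$
Together with (7), this shows that $T^{(j)}_{ac}=T_{ac}$ a.e. on $\{u>-j\}$. By locality, we may therefore assume that $u$ is bounded.

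Now $(T_r)^p$ tends to $T^p$ weakly and to $(T_{ac})^p$ a.e. Fatou's lemma gives $(T^p)_{ac}\ge(T_{ac})^p$.

We prove the reverse inequality by induction on $p$, the case $p=1$ being trivial. For a point $x$ and small $s>0$, let $R_s$ be the pullback of $s^{-2}T$ to the unit ball under $z\mapsto x+sz$. By Lebesgue's differentiation theorem for measures and the induction hypothesis, for a.e. $x$ we have, as $s\to0$,
$$
R_s\to A:=T_{ac}(x),\qquad R_s^{p-1}\to A^{p-1},\qquad R_s^p\to M:=(T^p)_{ac}(x)
$$
*in total variation*. Here $A$ and $M$ are constant forms. Fix such an $x$ and a sequence $s\to0$.

Let $q\ge0$ be the Hermitian quadratic form with $dd^cq=A$. We can choose psh potentials $\varphi_s$ of $R_s$ with $\varphi_s\to q$ in $L^1_{loc}$. Indeed, on the ball, $dd^c$ maps the Fréchet space $\{w\in L^1_{loc}:dd^cw\text{ has order }0\}$ onto the Fréchet space of closed real $(1,1)$-currents of order $0$. By the open mapping theorem, the null sequence $R_s-A$ lifts to a null sequence.

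The functions $w_s=\max(\varphi_s,-1)$ tend to $q$ in $L^1_{loc}$. They are locally uniformly bounded, by the sub-mean value inequality. Hence
$$
w_sR_s^{p-1}=w_s\,(R_s^{p-1}-A^{p-1})+w_sA^{p-1}\longrightarrow qA^{p-1}.
$$
Applying $dd^c$ gives $dd^cw_s\wedge R_s^{p-1}\to A^p$. On the other hand, locality gives
$$
dd^cw_s\wedge R_s^{p-1}\ \ge\ \mathbf 1_{\{\varphi_s>-1\}}R_s^p .
$$
The right side tends to $M$, because $R_s^p\to M$ in total variation and $\mathbf 1_{\{\varphi_s>-1\}}\to1$ in $L^1_{loc}$. Thus $A^p\ge M$. ∎

## 4. Proof of Theorem 2

**Proposition 7.** *Every subsolution $T\in[\chi]$ satisfies (3).*

*Proof.* Choose smooth forms $\eta_i\in[S_i]-[\chi]$ tending to $0$ uniformly. After adding the same small multiple of a Kähler form to $S_i$ and $\eta_i$, we may also assume $\eta_i\ge0$.

Fix $i$, and write the subsolution $T+\eta_i$ as $S_i+dd^cu$. By Lemma 5,
$$
R_j=S_i+dd^c\max(u,-j)
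$$
is a subsolution. It has bounded potentials, so $F_p(R_j)\ge0$ on all of $X$ for $1\le p\le n$, by Lemma 4(b). By locality, $F_p(T+\eta_i)=F_p(R_j)$ on $\{u>-j\}$. Letting $j\to\infty$ gives $F_p(T+\eta_i)\ge0$ and
$$
\int_XF_n(T+\eta_i)=\lim_j\int_{\{u>-j\}}F_n(R_j)\le\lim_j\int_XF_n(R_j)=\int_XF_n(S_i).
$$

Now let $i\to\infty$. By multilinearity, $F_p(T+\eta_i)\to F_p(T)$. By (1), $\int_XF_n(S_i)\to0$. So $F_p(T)\ge0$ for all $p$, and the positive measure $F_n(T)$ has mass zero. ∎

**Existence.** The positive forms $S_i$ have bounded mass, so a subsequence converges weakly to a current $T\in[\chi]$. It is a subsolution by Lemma 4(a), and it satisfies (3) by Proposition 7.

**Uniqueness.** By Lemma 6 and (4), every closed positive current satisfying (3) is a subsolution. So let $\chi+dd^cu$ and $\chi+dd^cv$ be subsolutions, and put
$$
W=\chi+dd^c\log(e^u+e^v).
$$
By Lemma 5, $W$ is a subsolution. Hence $F_n(W)=0$ by Proposition 7, and $F_n(W_{ac})=0$ a.e. by Lemma 6. In the notation of (6), with $t=1$, we have a.e.
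$$
W_{ac}\ \ge\ \underbrace{aA+(1-a)B}_{\in\,\mathcal K_x}\ +\ a(1-a)\sqrt{-1}\,\partial(u-v)\wedge\bar\partial(u-v).
$$
By Lemma 3(b), the last term vanishes a.e. Since $0<a<1$ a.e., we get $d(u-v)=0$ a.e. As $u-v\in W^{1,1}(X)$ and $X$ is connected, $u$ and $v$ differ by a constant. ∎

## 5. Proof of Theorem 1

Let $c_1,\dots,c_{n-1}\ge0$. We check (H1) and (H2). Put
$$
f(t)=t^n-\sum_{k=1}^{n-1}c_kt^k,\qquad \gamma=-\min_{t\ge0}f(t).
$$

### Hypothesis (H1)

This is known (see [DP, Lemma 2.2]), but we include a proof. If all the $c_k$ with $k\ge1$ vanish, then $K_c=\{\lambda\ge0:\lambda_1\cdots\lambda_n\ge c\}$ with $c>0$, and (H1) is clear.

Otherwise $f'(t)/t^{n-1}$ is strictly increasing on $(0,\infty)$ and has a single zero $\tau$, and $\gamma=-f(\tau)>0$. We prove (H1) for $c\ge-\gamma/(n+1)$.

Choose $k\ge1$ with $c_k>0$. For $\lambda\in C$ and $|I|=k$ we have $0\le\partial_IP\le\lambda^{I^c}-a_I$. Hence $C\subset(0,\infty)^n$. On $(0,\infty)^n$, for $I\ne\emptyset$,
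$$
\partial_IP\ge0\iff\sum_{J\supset I}\frac{a_J}{\lambda^{J^c}}\le1,\qquad
P\ge c\iff Q_c:=\sum_J\frac{a_J}{\lambda^{J^c}}+\frac c{\lambda_1\cdots\lambda_n}\le1. \tag{8}
$$

Fix $\lambda\in C$ and $j$, and let $m$ be the geometric mean of the $\lambda_l$ with $l\ne j$. The AM–GM inequality gives $0\le\partial_jP\le f'(m)/n$, so $m\ge\tau$. Since this holds for every $j$,
$$
\lambda_1\cdots\lambda_n\ge\tau^n\quad\text{on }C. \tag{9}
$$
By AM–GM again,
$$
g_j:=\sum_{J\not\ni j}a_J\lambda^J\ \ge\ \sum_{k=1}^{n-1}\frac{n-k}n\,c_k\tau^k=\frac{\tau f'(\tau)}n-f(\tau)=\gamma .
$$
Therefore
$$
\lambda_j\partial_jP=P+g_j>0\quad\text{on }K_c,\ \text{ whenever }c>-\gamma. \tag{10}
$$

The second derivative of $1/\lambda^L$ in the direction $(\lambda_1\xi_1,\dots,\lambda_n\xi_n)$ is
$$
\frac1{\lambda^L}\Big(\big(\textstyle\sum_{j\in L}\xi_j\big)^2+\sum_{j\in L}\xi_j^2\Big)\ge0.
$$
So $C$ is convex, by (8). On $C$, the same formula gives
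$$
\lambda_1\cdots\lambda_n\,Q_c''\ \ge\ \sum_jg_j\xi_j^2-(n+1)\max(-c,0)\,|\xi|^2\ \ge\ 0 .
$$
Thus $K_c=C\cap\{Q_c\le1\}$ is convex.

### Hypothesis (H2)

As in [M], we use the smooth existence theorem.

**Smooth existence** (Yau [Y]; Fang–Ma [FM, Theorem 1.10 and Remark 1.3]). *Let $\omega_i$ be a Kähler form and $[\chi_i]$ a Kähler class satisfying (2) with the coefficients $c_k\ge0$. Let $h$ be a smooth function with*
$$
\int_Xh\,\omega_i^n=\int_X\Big(\chi_i^n-\sum_{k=1}^{n-1}c_k\chi_i^k\wedge\omega_i^{n-k}\Big). \tag{11}
$$
*If $c_1=\dots=c_{n-1}=0$, assume $h>0$. Otherwise assume*
$$
h>-\min\Big\{\varepsilon_1,\ \frac{\int_X\chi_i^n}{2\int_X\omega_i^n}\Big\},
$$
*where $\varepsilon_1>0$ is a certain constant depending only on $n,c_1,\dots,c_{n-1}$. Then $[\chi_i]$ contains a Kähler form whose $\omega_i$-eigenvalues satisfy $P(\lambda)=h$.*

Such a solution has $\lambda\in C$ everywhere, provided $h>-\gamma$. This is clear in Yau's case. In the other case, (8) shows that on $(0,\infty)^n$ the inequalities $\partial_jP\ge0$ already imply $\lambda\in C$. So the closed subset of $X$ where $\lambda\in C$ is also open, by (10). It is nonempty because $h>0$ at some point, and there $\lambda_j\partial_jP=h+g_j>0$.

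Intersection numbers of Kähler classes are positive, so (2) remains true with $c_k$ in place of $c_{k,i}$. If some $c_k>0$, apply smooth existence with $h$ the positive constant determined by (11). Then (9) gives $\int_X\chi_i^n\ge\tau^n\int_X\omega_i^n$. In this case we therefore set
$$
\varepsilon=\min\{\gamma/(n+1),\ \varepsilon_1,\ \tau^n/2\}.
$$

In both cases, choose smooth functions $h_i\to c_0$ uniformly, and add constants to them so that (11) holds. These constants tend to $0$, by (1) and $\int_X\omega^n>0$. For large $i$ we have $h_i>-\varepsilon$. So there is a Kähler form $A_i\in[\chi_i]$ lying in $K(\omega_i,h_i)$ at every point. Put
$$
S_i=A_i+\delta_i\omega_i,\qquad\delta_i=\sup_X|h_i-c_0|^{1/n}.
$$
Since $\omega\le\omega_i$, Lemma 3(a) shows that $S_i$ is a subsolution. Also $[S_i]\to[\chi]$. This proves (H2), and Theorem 1 follows from Theorem 2. ∎

## 6. Two complements

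### 6.1. The value of $\varepsilon$

Suppose some $c_k>0$. The constant in [M, Proposition 2.1] is required to make $Q_c$ nonincreasing on $C$ for all $c>-\varepsilon$. At $(\tau,\dots,\tau)\in C$ we have $\tau^{n+1}\partial_jQ_c=-(\gamma+c)$. So any such constant is at most $\gamma$.

**Proposition 8.** *Theorem 1 holds with $\varepsilon=\gamma$.*

We use two results of Lin. A monic polynomial of degree $n$ is *strictly right-Noetherian* if its $k$-th derivative has a largest real root $r_k$ for each $0\le k<n$, and $r_0>r_1\ge\dots\ge r_{n-1}$.

- [L1] If $f-c$ has this property, then $U_c=\{P>c,\ \partial_IP>0\text{ for all }I\ne\emptyset\}$ is convex.
- [L2, Theorem 1.4] Let $h$ be smooth and satisfy (11), and let $f-h(x)$ have this property for every $x$. Suppose $[\chi_i]$ contains a smooth form whose $\omega_i$-eigenvalues satisfy $\partial_IP>0$ for all $I\neq\emptyset$. Then it contains a smooth solution of $P(\lambda)=h$ with $\lambda(x)\in\overline{U_{h(x)}}$.

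*Proof.* For $1\le k<n$ we have $f^{(k)}(0)\le0$, and $tf^{(k+1)}(t)\ge(n-k)f^{(k)}(t)$ for $t>0$. Hence $\tau=r_1\ge\dots\ge r_{n-1}\ge0$. If $c>-\gamma$, then $f(\tau)-c<0$, so $f-c$ is strictly right-Noetherian.

Taylor's formula gives $K_c+(\delta,\dots,\delta)\subset U_c$ for $\delta>0$, so $K_c=\overline{U_c}$. Thus [L1] and (10) give (H1).

For (H2), the solution with constant $h>0$ in §5 has $\partial_IP>0$ for all $I\neq\emptyset$, by (8) and (10). So [L2] supplies the forms $A_i$ whenever $h_i>-\gamma$, and we define $S_i$ as before. ∎

### 6.2. The deformed Hermitian–Yang–Mills equation

Theorem 2 also gives the companion result [M, Theorem 1.15] in the following form. We state admissibility almost everywhere, and we assume the smooth approximate solutions that [M] obtains from its stability hypothesis. Write $\vartheta_\omega(A)=\sum_j\operatorname{arccot}\mu_j$, where the $\mu_j$ are the $\omega$-eigenvalues of $A$.

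**Corollary 9.** *Let $0<\theta<\pi$, and let $\alpha$ be a smooth closed real $(1,1)$-form with $\int_X\operatorname{Im}\big(e^{-\sqrt{-1}\theta}(\alpha+\sqrt{-1}\omega)^n\big)=0$. Suppose there are Kähler forms $\omega_i\searrow\omega$, numbers $\pi>\theta_i\searrow\theta$, and smooth closed forms $\alpha_i$ with $[\alpha_i]\to[\alpha]$ and $\vartheta_{\omega_i}(\alpha_i)\le\theta_i$. Then exactly one current $R\in[\alpha]$ with quasi-psh potential satisfies*
$$
\operatorname{Im}\big(e^{-\sqrt{-1}\theta}\langle(R+\sqrt{-1}\omega)^n\rangle\big)=0,\qquad\vartheta_\omega(R_{ac})\le\pi\ \text{ a.e.}
$$
*It has $\vartheta_\omega(R_{ac})=\theta$ a.e.*

*Proof.* Put $\chi=\alpha-\cot\theta\,\omega$ and $T=R-\cot\theta\,\omega$. The equation becomes $F_n(T)=0$ for suitable real constants $c_0,\dots,c_{n-1}$. With $\vartheta_j=\operatorname{arccot}(\lambda_j+\cot\theta)$, we have for every $I$
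$$
\partial_I(P-c_0)=\frac{\sin\big(\theta-\sum_{j\notin I}\vartheta_j\big)}{\sin\theta\,\prod_{j\notin I}\sin\vartheta_j}.
$$
Each $\vartheta_j$ lies in $(0,\pi)$, so partial sums cannot jump over $(\theta,\theta+\pi)$. Hence $K_{c_0}=\{\sum\vartheta_j\le\theta\}$, and $\partial_jP>0$ there. This set is convex [Yu, Lemma 2.1], so (H1) holds.

The function $s\mapsto\vartheta_{\omega_i}(\alpha_i+s\omega_i)$ is decreasing. While its value lies in $[\theta,\theta_1]$, its largest term lies in $[\theta/n,\theta_1]$. Its derivative is then at most $-\kappa$, where $\kappa=\min_{[\theta/n,\theta_1]}\sin^2>0$. By Lemma 3(a), the forms
$$
S_i=\alpha_i+\big((\theta_i-\theta)/\kappa-\cot\theta\big)\,\omega_i
$$
satisfy (H2). Theorem 2 now gives existence.

Lemma 6 extends to currents with quasi-psh potentials by multilinearity. So any $R$ as in the statement satisfies $\sin(\vartheta_\omega(R_{ac})-\theta)=0$, and hence $\vartheta_\omega(R_{ac})=\theta$, a.e. Its singular part is positive, so $T$ is a subsolution. Theorem 2 gives uniqueness. ∎
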